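\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_{\ell}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Fss}{F\text{-ss}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{A short construction of Galois representations for generic Hilbert-Siegel modular forms}}
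\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a cohomological, globally generic cusp form on $\GSp(4)$ over a totally real field $F$, with a Steinberg component. Sorensen attached to $\pi$ an irreducible symplectic $\ell$-adic representation, compatible with the local Langlands correspondence, by patching representations over the CM extensions of $F$. We give a simpler proof of this theorem, in which patching is replaced by half a page of linear algebra. One induces from a single CM field and picks finitely many Frobenius elements spanning the image of the group algebra. Any CM field in which the corresponding places split then cuts out the desired representation as a subrepresentation. The same idea proves the general patching lemma, with no solvability assumption.\footnote{\textit{Keywords}: Galois representations, Hilbert-Siegel modular forms, patching}
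\footnote{\textit{2020 AMS Mathematics Classification}: 11F46, 11F70, 11F80}
\end{abstract}

\section{Introduction}

The Galois representation of a modular form is usually found in the cohomology of a Shimura variety. For Siegel forms of genus two over $\Q$, this was carried out by Laumon [Lau] and Weissauer [Wei], among others. For Hilbert-Siegel forms, over a totally real field $F$, the available route is indirect. One moves the form to $\GL(4)$ over a CM extension of $F$, where Harris and Taylor [HT] provide a Galois representation, and one must then come back down to $F$. This paper simplifies the way back.

\medskip

\noindent Let $\pi$ be a cuspidal automorphic representation of $\GSp(4)$ over $F$, and write $c$ for the similitude character. We fix an integer $w$ such that $\pi^{\circ}=\pi\otimes|c|^{w/2}$ is unitary, and put $\bw=w+3$. At every infinite place $v$, we take $\pi_v$ to be an essentially discrete series representation, whose central and infinitesimal characters are those of the algebraic representation of highest weight
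$$
t=\mathrm{diag}(t_1,t_2,t_3,t_4)\mapsto t_1^{\mu_1(v)}t_2^{\mu_2(v)}c(t)^{\delta(v)-w}.
$$
Here $\mu_1(v)\geq\mu_2(v)\geq0$ and $\delta(v)=\frac12(w-\mu_1(v)-\mu_2(v))$ are integers. We set
$$
H_v=\delta(v)+\{0,\ \mu_2(v)+1,\ \mu_1(v)+2,\ \mu_1(v)+\mu_2(v)+3\}.
$$
The local Langlands correspondence of Gan and Takeda [GT] is denoted by $\rec_{\mathrm{GT}}$, and $\Gamma_K$ is the absolute Galois group of a field $K$. The following is the main theorem of Sorensen's paper [Sor].

\begin{thmA}
Suppose $\pi$ is globally generic, and that $\pi_{v_0}$ is an unramified twist of the Steinberg representation at some finite place $v_0$. For every prime $\ell$ and every isomorphism $\iota:\Ql\rightarrow\C$, there is an irreducible continuous representation
$$
\rho_{\pi,\iota}:\Gamma_F\rightarrow\GSp_4(\Ql),
$$
unique up to conjugacy, such that at all finite places $v\nmid\ell$,
$$
\iota\WD(\rho_{\pi,\iota}|_{W_{F_v}})^{\Fss}\simeq\rec_{\mathrm{GT}}(\pi_v\otimes|c|^{-\frac32}).
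$$
In addition:
\begin{itemize}
\item $\pi^{\circ}$ is tempered at every place, and $\rho_{\pi,\iota}$ is pure of weight $\bw$.
\item The similitude is $\chi=\omega_{\pi^{\circ}}\cdot\chi_{\mathrm{cyc}}^{-\bw}$, so that $\rho_{\pi,\iota}^{\vee}\simeq\rho_{\pi,\iota}\otimes\chi^{-1}$, and $\chi$ is totally odd.
\item At each $v|\ell$, the representation $\rho_{\pi,\iota}$ is potentially semistable. It is crystalline there if $\pi_v$ is unramified.
\item Let $s:F\rightarrow\Ql$ be an embedding, and $v$ the infinite place defined by $\iota s$. The Hodge-Tate weights of $\rho_{\pi,\iota}$ relative to $s$ are the elements of $H_v$, each with multiplicity one.
\end{itemize}
\end{thmA}

\noindent The first half of the proof is the one in [Sor]. Lifting to $\GL(4)$, base change, a twist, and the theorems of [HT] and [TY] give a representation $\rho_E$ of $\Gamma_E$ for each CM extension $E/F$ in which $v_0$ splits. At this point, the earlier proofs known to us appeal to a patching argument. It goes back to Blasius-Ramakrishnan [BRa, 4.3] and Blasius-Rogawski [BRo, Proposition 4.3.1], and is used in [HT, p.~230-231] and [CHT, Proposition 4.3.1]. Section 4.3 of [Sor] gives a detailed proof in seven steps, and later treatments of symplectic groups build on that work; see [Mok, section 3] and [KS, section 14]. One checks that the $\rho_E$ are Galois invariant and agree on composite fields. One then extends or induces the irreducible constituents of some $\rho_{E_0}$ to $\Gamma_F$, and shows that the twists of these extensions can be chosen consistently as $E$ varies.

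\medskip

\noindent We use none of these steps. Let $V$ be the representation of $\Gamma_F$ induced from one $\rho_{E_0}$, and let $\eta$ be the quadratic character of $E_0/F$. Comparing traces gives, for every $E$,
$$
V|_{\Gamma_E}\simeq\rho_E\oplus(\rho_E\otimes\eta).
$$
Now pick finitely many Frobenius elements whose images span the same subspace of $\End(V)$ as the whole of $\Gamma_F$. If the corresponding places split in $E$, these elements belong to $\Gamma_E$. The summand $\rho_E$ is then automatically stable under $\Gamma_F$. Its character is determined by the Hecke eigenvalues at the chosen places, so it does not depend on $E$. This summand is $\rho_{\pi,\iota}$.

\medskip

\noindent Spanning the image of a group algebra by finitely many Frobenius elements is a device of Faltings [Fal, proof of Satz 5]. The closest idea in the patching literature is Step 2 of the proof in [Sor], where restriction to a suitably disjoint field is shown to preserve the Zariski closure of the image. What we add is to look for the descended representation inside $V$, where there is nothing to extend and no twist to choose. We have not found this argument elsewhere. In section 4.4, which is not needed for Theorem A, it gives the patching lemma for arbitrary finite Galois extensions.

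\medskip

\noindent The deep results we quote are Theorems 1--3 below. They are also the inputs of [Sor], with one exception. The arguments given there for irreducibility and symplecticity require $v_0\nmid\ell$, although the statement allows every $\ell$. When $v_0|\ell$, and only then, we also quote Caraiani's compatibility theorem over CM fields [Car]. No Galois representation over a totally real field is taken from the literature, apart from characters. Theorems B and C of [Sor] are local consequences of Theorem A, and we do not revisit them.

\medskip

\noindent \textit{Conventions:} Galois representations are continuous and finite-dimensional over $\Ql$. Frobenius elements are geometric, and correspond to uniformizers in class field theory. An integer $j$ is a Hodge-Tate weight when $\mathrm{gr}^jD_{dR}\neq0$, so $\chi_{\mathrm{cyc}}$ has weight $-1$. We identify $L$-parameters at finite places with Frobenius semisimple Weil-Deligne representations.

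\section{Lifting to $\GL(4)$}

Let $\phi_v$ be the $L$-parameter of $\pi_v$, and let $\omega$ be the central character of $\pi$. We need three properties of $\rec_{\mathrm{GT}}$, namely parts (iii), (iv) and (vii) of the Main Theorem of [GT]. The similitude of $\phi_v$ is $\omega_v$. The correspondence is compatible with character twists. Finally, if a parameter has bounded image in $\mathrm{PGSp}_4(\C)$ on the Weil group, then its packet has exactly one generic member, and that member is essentially tempered. We abbreviate
$$
D_v=\phi_v\otimes|\cdot|^{-\frac32}.
$$
At a finite place, this is the parameter of $\pi_v\otimes|c|^{-3/2}$.

\begin{thm}
A globally generic cuspidal $\pi$ has an automorphic lift $\Pi$ to $\GL(4)$ over $F$, such that $\Pi^{\vee}\simeq\Pi\otimes\omega^{-1}$, and $\Pi_v$ has parameter $\phi_v$ at every place $v$. Either $\Pi$ is cuspidal, or it is an isobaric sum of two cuspidal representations of $\GL(2)$.
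\end{thm}

\noindent \textit{Proof}. This is [GT, Theorem 12.1]; see also [AS]. $\square$

\medskip

\noindent \textit{The Steinberg place:} The parameter $\phi_{v_0}$ is a twist of the four-dimensional irreducible representation of $\SL(2,\C)$; see [GT2]. Hence $\Pi_{v_0}$ is a twist of the Steinberg representation, and $\Pi$ is cuspidal. As a Weil-Deligne representation, $D_{v_0}$ is a sum of four distinct characters, linked in a chain by the monodromy operator. An endomorphism acts by a scalar on each of these lines, and the monodromy forces the scalars to agree. Therefore
\begin{equation}\label{end}
\End(D_{v_0})=\C.
\end{equation}

\noindent \textit{The infinite places:} The Harish-Chandra parameter of $\pi_v$ is $(\mu_1+2,\mu_2+1)$, and its central character is $x\mapsto x^{-w}$. Thus $\phi_v|_{\C^*}$ is the sum of the four characters
$$
(z\bar z)^{-\frac w2}(z/\bar z)^{\frac k2},\qquad k=\pm(\mu_1+\mu_2+3),\quad\pm(\mu_1-\mu_2+1).
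$$
The integers $h=\frac12(\bw-k)$ are precisely the elements of $H_v$, and so
\begin{equation}\label{arch}
D_v|_{\C^*}\simeq\bigoplus_{h\in H_v}z^{-h}\bar z^{\,h-\bw}.
\end{equation}

\section{Base change to a CM extension}

A CM extension of $F$ means a totally imaginary quadratic extension $E$, and $\theta$ denotes its non-trivial automorphism. \textit{Any finite set of finite places of $F$ splits in some CM extension.} Indeed, let $m$ be the product of their residue characteristics, and take $E=F(\sqrt{1-8m})$. The negative integer $1-8m$ is a square in $\Q_p$ for each $p|m$.

\begin{thm}
A cuspidal representation $\Pi$ of $\GL(n)$ over $F$ has a $\theta$-invariant isobaric base change $\Pi_E$. For all places $u|v$, the parameter of $\Pi_{E,u}$ is the restriction of the parameter of $\Pi_v$.
\end{thm}

\noindent \textit{Proof}. See [AC, Chapter 3, Theorems 4.2 and 5.1] and [HT, Lemma VII.2.6]. $\square$

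\medskip

\noindent To make $\Pi_E$ conjugate self-dual, we twist it by the following character.

\begin{lem}
Let $E/F$ be a CM extension, and $u$ a finite place of $E$ with $u^{\theta}\neq u$. There is a Hecke character $\psi$ of $E$, unramified at $u$, with $\psi|_{\A_F^*}=\omega^{-1}$. At each infinite place it has the form $z^a\bar z^b$, for integers $a,b$ with $a+b=w$.
\end{lem}

\noindent \textit{Proof}. The idele class group $C_F$ is a closed subgroup of $C_E$, and $U=\mathcal{O}_{E_u}^*$ is a compact subgroup. They meet trivially. For if the class of $x\in U$ lies in $C_F$, then $x/x^{\theta}$ is a principal idele with some components equal to $1$. So $x/x^{\theta}=1$, and its component at $u$ is $x$. Thus $C_F\times U$ is a closed subgroup of $C_E$. By Pontryagin duality, the unitary character $\omega_{\pi^{\circ}}^{-1}\times1$ extends to a character $\psi^{\circ}$ of $C_E$. Take $\psi=\psi^{\circ}|\cdot|_E^{w/2}$.

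At an infinite place, $\psi$ is $z^a\bar z^b$ with $a-b\in\Z$, and it restricts to $x^w$ on $\R^*$. This says that $a+b=w$ and $a-b\equiv w$ (mod $2$). Hence $a$ and $b$ are integers. $\square$

\medskip

\noindent From now on, $E$ is a CM extension in which $v_0$ splits, unless we say otherwise. For any $\psi$ as in Lemma 1, we put
$$
P=\Pi_E\otimes\psi.
$$
Above $v_0$ this is a twist of the Steinberg representation, so the isobaric representation $P$ is cuspidal. Since $\psi\psi^{\theta}=(\omega\circ N_{E/F})^{-1}$, Theorems 1 and 2 and strong multiplicity one give
$$
P^{\vee}\simeq\Pi_E\otimes(\omega\circ N_{E/F})^{-1}\psi^{-1}=\Pi_E\otimes\psi^{\theta}\simeq P^{\theta}.
$$
Lastly, let $\tau:E\rightarrow\C$ lie above the infinite place $v$, and use $\tau$ to identify the completion with $\C$. If $\psi$ is $z^a\bar z^b$ there, then by (\ref{arch}) the parameter of $P\otimes|\det|^{-3/2}$ is
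\begin{equation}\label{archE}
\bigoplus_{h\in H_v}z^{a-h}\bar z^{\,b+h-\bw}.
\end{equation}

\section{Galois representations}

\subsection{Galois representations over CM extensions}

\begin{thm}
Let $E$ be a CM field and $P$ a cuspidal representation of $\GL(n)$ over $E$, with $P^{\vee}\simeq P^{\theta}$, and essentially square integrable at some finite place. Assume $P$ is regular algebraic: at each $\tau:E\rightarrow\C$, the parameter of $P\otimes|\det|^{\frac{1-n}2}$ is $\bigoplus_iz^{p_i}\bar z^{q_i}$, for integers $p_i,q_i$ with the $p_i$ distinct. Then there is a semisimple $r(P):\Gamma_E\rightarrow\GL_n(\Ql)$, and the following hold at the finite places $u$ of $E$.
\begin{enumerate}
\item[(i)] If $u\nmid\ell$, then $\WD(r(P)|_{\Gamma_{E_u}})$ is pure of weight $n-1$, and
$$
\iota\WD(r(P)|_{\Gamma_{E_u}})^{\Fss}\simeq\rec_n(P_u\otimes|\det|^{\frac{1-n}2}).
$$
\item[(ii)] If $u|\ell$, then $r(P)$ is potentially semistable at $u$, and crystalline if $P_u$ is unramified. Its Hodge-Tate weights relative to $\iota^{-1}\tau$ are the $-p_i$.
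\item[(iii)] $P_u$ is essentially tempered.
\item[(iv)] The isomorphism in (i) also holds for $u|\ell$.
\end{enumerate}
\end{thm}

\noindent \textit{Proof}. Parts (i)--(iii) are [HT, Theorem VII.1.9 and Corollary VII.1.11], together with [TY, Theorems 1.2 and 1.5]. Our $r(P)$ is the representation these sources attach to $P^{\vee}$. Part (iv) is [Car, Theorem 1.1]. $\square$

\medskip

\noindent Purity is meant in the sense of [TY]. At an unramified place, weight $k$ says that the Frobenius eigenvalues are algebraic numbers all of whose complex absolute values are $q_u^{k/2}$. At places above $\ell$, the functor $\WD$ is Fontaine's. At every finite place, both $\WD$ and Frobenius semisimplification are faithful linear functors, compatible with tensor operations.

An algebraic Hecke character $\psi$, of infinity type $z^a\bar z^b$ at $\tau$, likewise has an $\ell$-adic character $r(\psi)$; see [Ser] and [TY, section 1]. It satisfies $\iota\WD(r(\psi)|_{\Gamma_{E_u}})=\psi_u$ at all finite $u$, and is pure of weight $-(a+b)$. Above $\ell$ it is potentially crystalline, and crystalline where $\psi$ is unramified. Its Hodge-Tate weight relative to $\iota^{-1}\tau$ is $-a$.

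Section 3 shows that Theorem 3 applies to $P=\Pi_E\otimes\psi$. We define
$$
\rho_{E,\psi}=r(P)\otimes r(\psi)^{-1}.
$$
If a finite place $v$ splits in $E$ and $u|v$, then $E_u=F_v$ and $P_u=\Pi_v\otimes\psi_u$. Therefore
\begin{equation}\label{split}
\iota\WD(\rho_{E,\psi}|_{\Gamma_{E_u}})^{\Fss}\simeq D_v.
\end{equation}
This uses part (i) if $v\nmid\ell$, and part (iv) if $v|\ell$.

\subsection{Descent}

In this section $F$ is any number field. A \textit{Frobenius element at $v$} is any element of any decomposition group at $v$ in $\Gamma_F$ which lifts the geometric Frobenius. Let $E/F$ be a finite Galois extension, and $S$ a finite set of places containing the infinite ones. We use three standard facts.
\begin{itemize}
\item If $v$ splits completely in $E$, all Frobenius elements at $v$ lie in $\Gamma_E$. As $v\notin S$ runs over such places, these elements are dense in $\Gamma_E$. This is the Cebotarev Density Theorem, since the places of $E$ of degree one over $F$ have density one.
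\item A representation is semisimple if and only if its restriction to a given open normal subgroup is. In particular, all the induced, restricted and tensor product representations in the proof below are semisimple.
\item Semisimple representations with the same trace are isomorphic.
\end{itemize}
Suppose we are given a number $a_v\in\Ql$ for each $v\notin S$.

\begin{df}
A model of $(a_v)$ is a pair $(E,r)$, where $E/F$ is finite Galois and $r$ is a semisimple representation of $\Gamma_E$, such that $\tr r(g)=a_v$ whenever $v\notin S$ splits completely in $E$ and $g$ is a Frobenius element at $v$.
\end{df}

\begin{prop}
If $(a_v)$ has a model, then there are a finite set $T$ of finite places, and a semisimple representation $\rho$ of $\Gamma_F$, with the following property: $\rho|_{\Gamma_E}\simeq r$ for every model $(E,r)$ such that all places in $T$ split completely in $E$.
\end{prop}

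\noindent \textit{Proof}. Fix a model $(E_0,r_0)$, and enlarge $S$ to contain the places ramified in $E_0$. Consider the two representations
$$
V=\Ind_{\Gamma_{E_0}}^{\Gamma_F}(r_0),\qquad R=\Ind_{\Gamma_{E_0}}^{\Gamma_F}(1).
$$
For a Frobenius element $g$ at $v\notin S$, we have
\begin{equation}\label{trace}
\tr V(g)=a_v\cdot\tr R(g).
\end{equation}
Indeed, if $g\notin\Gamma_{E_0}$, both sides vanish. Otherwise $v$ splits completely in $E_0$, every conjugate of $g$ is a Frobenius element at $v$, and both sides equal $[E_0:F]a_v$.

Let $A\subset\End(V)$ be the linear span of $V(\Gamma_F)$. Linear subspaces of $\End(V)$ are closed, and Frobenius elements are dense. So there are Frobenius elements $g_1,\ldots,g_m$, at places $v_1,\ldots,v_m\notin S$, such that the $V(g_i)$ span $A$. Put $T=\{v_1,\ldots,v_m\}$.

Now let $(E,r)$ be a model in which the places of $T$ split completely. By (\ref{trace}), the representations $V|_{\Gamma_E}$ and $r\otimes R|_{\Gamma_E}$ have the same trace on a dense subset of $\Gamma_E$. Hence they are isomorphic. As $R$ contains the trivial representation, $V$ has a $\Gamma_E$-stable subspace $W$ isomorphic to $r$. The $g_i$ lie in $\Gamma_E$, so $W$ is stable under $A$, and therefore under $\Gamma_F$. Its trace is a linear form on $A$, taking the value $a_{v_i}$ at $V(g_i)$. These values determine the linear form. Thus the semisimple representation $W$ of $\Gamma_F$ is, up to isomorphism, independent of $(E,r)$, and we take $\rho=W$. (If there is no such model, any $\rho$ will do.) $\square$

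\subsection{Galois representations associated to $\pi$}

We now prove Theorem A. Let $S$ consist of the infinite places, the places above $\ell$, and the places where $\pi$ is ramified. For $v\notin S$, let $\iota(a_v)$ be the trace of Frobenius on the unramified parameter $D_v$. By (\ref{split}), each pair $(E,\rho_{E,\psi})$ is a model of $(a_v)$. Proposition 1 gives a finite set $T$ and a semisimple four-dimensional representation $\rho$ of $\Gamma_F$.

Given any finite place $v$, choose a CM extension $E$ in which $T\cup\{v_0,v\}$ splits. Choose a place $u|v$, and a character $\psi$ as in Lemma 1, unramified at $u$. Then $\rho|_{\Gamma_E}\simeq\rho_{E,\psi}$, and in particular
\begin{equation}\label{local}
\rho|_{\Gamma_{F_v}}\simeq(r(P)\otimes r(\psi)^{-1})|_{\Gamma_{E_u}},\qquad P_u=\Pi_v\otimes\psi_u.
\end{equation}
All local assertions are read off from this.

\medskip

\noindent \textit{Compatibility and purity:} By (\ref{split}) and (\ref{local}), we have an isomorphism of four-dimensional Weil-Deligne representations
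\begin{equation}\label{lg}
\iota\WD(\rho|_{\Gamma_{F_v}})^{\Fss}\simeq D_v.
\end{equation}
We use it for $v\nmid\ell$ and for $v=v_0$, so part (iv) of Theorem 3 enters only if $v_0|\ell$. At $v\nmid\ell$, the factors $r(P)$ and $r(\psi)^{-1}$ are pure of weights $3$ and $w$. Hence $\rho$ is pure of weight $\bw$.

\medskip

\noindent \textit{Temperedness of $\pi^{\circ}$:} For finite $v$, part (iii) of Theorem 3 and (\ref{local}) show that $\Pi_v$ is essentially tempered. So the image of the Weil group under $\phi_v$ is bounded modulo scalars. Since $\pi$ is globally generic, $\pi_v$ is the generic member of its packet, and it is therefore essentially tempered. At infinity this holds by hypothesis. As $\pi^{\circ}$ has unitary central character, it is tempered everywhere.

\medskip

\noindent \textit{The places above $\ell$:} For $v|\ell$, both factors in (\ref{local}) are potentially semistable. If $\pi_v$ is unramified, then so are $P_u$ and $\psi_u$, and both factors are crystalline.

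An embedding $s:F\rightarrow\Ql$ inducing $v$ extends continuously to $F_v=E_u$, and so defines an embedding $\tilde s$ of $E$. Let $\psi$ have type $z^a\bar z^b$ at $\tau=\iota\tilde s$, and let $v'$ be the infinite place defined by $\iota s$. By (\ref{archE}), the Hodge-Tate weights of $r(P)$ relative to $\tilde s$ are the $h-a$, for $h\in H_{v'}$. That of $r(\psi)^{-1}$ is $a$. So the weights of $\rho$ relative to $s$ are the four distinct elements of $H_{v'}$.

\medskip

\noindent \textit{Irreducibility:} By (\ref{lg}) at $v_0$ and faithfulness, $\End(\rho)$ embeds in $\End(D_{v_0})$. The latter is one-dimensional by (\ref{end}). Since $\rho$ is semisimple, it is irreducible.

\medskip

\noindent \textit{Total oddness:} The character $\omega_{\pi^{\circ}}$ is $\mathrm{sgn}^w$ at each infinite place, and so has finite order. The $\ell$-adic character attached to $\omega|\cdot|^{-3}=\omega_{\pi^{\circ}}|\cdot|^{-\bw}$ is $\chi=\omega_{\pi^{\circ}}\chi_{\mathrm{cyc}}^{-\bw}$. On any complex conjugation it takes the value $(-1)^w(-1)^{w+3}=-1$.

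\medskip

\noindent \textit{The image of $\rho$:} We argue as in [Sor]. Each $D_v$ preserves a symplectic form with similitude $\omega_v|\cdot|^{-3}$. By (\ref{lg}) and Cebotarev, $\rho\simeq\rho^{\vee}\otimes\chi$. Thus $\rho$ preserves a non-degenerate bilinear form $B$ with similitude $\chi$. The symmetric part of $B$ is preserved as well, and it induces a symmetric form on $D_{v_0}$ with similitude $\omega_{v_0}|\cdot|^{-3}$. But the bilinear forms on $D_{v_0}$ with this similitude make up the space
$$
\Hom(D_{v_0},D_{v_0}^{\vee}\otimes\omega_{v_0}|\cdot|^{-3})\simeq\End(D_{v_0})=\C,
$$
which is spanned by the symplectic form. By faithfulness, the symmetric part of $B$ is zero. In a symplectic basis for $B$, the representation $\rho$ becomes a homomorphism $\rho_{\pi,\iota}:\Gamma_F\rightarrow\GSp_4(\Ql)$ with similitude $\chi$.

\medskip

\noindent \textit{Uniqueness:} By Cebotarev, local-global compatibility determines the underlying four-dimensional representation, and also the similitude. It remains to see that this uniqueness, and the isomorphisms (\ref{lg}), hold up to conjugacy in $\GSp_4$ rather than $\GL_4$. Both follow from the next well-known fact; compare [GT, Lemma 6.1]. For a Weil-Deligne representation, apply it to the image of the Weil group together with $\exp(N)$.

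\begin{lem}
Let $(x_j)$ and $(y_j)$ be families in $\GSp_4$, over an algebraically closed field of characteristic zero, with $c(x_j)=c(y_j)$. If $gx_jg^{-1}=y_j$ for all $j$ and some $g\in\GL_4$, then $g$ can be chosen in $\Sp_4$.
\end{lem}

\noindent \textit{Proof}. Define $h$ by $\langle g\xi,g\xi'\rangle=\langle h\xi,\xi'\rangle$. This form is alternating and non-degenerate, so $h$ is self-adjoint and invertible. Each $x_j$ scales it by $c(x_j)$, so $h$ commutes with $x_j$. Let $k$ be a square root of $h$ which is a polynomial in $h$. Then $\langle g\xi,g\xi'\rangle=\langle k\xi,k\xi'\rangle$, so $gk^{-1}$ is symplectic, and it conjugates $x_j$ to $y_j$. $\square$

\medskip

\noindent The proof of Theorem A is complete. $\square$

\subsection{Patching in general}

Section 4.3 of [Sor] proves a patching lemma for extensions of prime degree, and extends it by induction to solvable extensions of bounded height. These results have been used widely, including in the work on which [Car] builds. We prove both at once by the method of Proposition 1. The families considered there satisfy the hypothesis below: this is the definition in prime degree, and Lemma 2 of [Sor] in the solvable case.

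\begin{thm}
Let $F$ be a number field, $S$ a finite set of places, and $\mathcal I$ a set of finite Galois extensions of $F$. Suppose that for each finite $v\notin S$ and each finite $M/F$, some $E\in\mathcal I$ is linearly disjoint from $M$ and completely split at $v$. For $E\in\mathcal I$, let $\rho_E$ be a semisimple representation of $\Gamma_E$, and assume that
$$
\rho_E^{\sigma}\simeq\rho_E,\qquad\rho_E|_{\Gamma_{EE'}}\simeq\rho_{E'}|_{\Gamma_{EE'}}
$$
for all $\sigma\in\Gamma_F$ and $E,E'\in\mathcal I$. Then there is a semisimple representation $\rho$ of $\Gamma_F$, unique up to isomorphism, with $\rho|_{\Gamma_E}\simeq\rho_E$ for all $E\in\mathcal I$.
\end{thm}

\noindent \textit{Proof}. For finite $M/F$, let $X_M$ be the union of the $\Gamma_E$ with $E\in\mathcal I$ linearly disjoint from $M$. It contains all Frobenius elements outside $S$, so it is dense in $\Gamma_F$. This gives uniqueness.

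The traces of the $\rho_E$ glue to a conjugation-invariant function $t$ on $X_F$. Fix $E_0\in\mathcal I$, and define $V$, $R$ and $A$ from $\rho_{E_0}$ as in Proposition 1. On $X_F$ we have $\tr V=t\cdot\tr R$. As before, it follows that for each $E\in\mathcal I$ there is a $\Gamma_E$-stable subspace $W_E\subset V$ isomorphic to $\rho_E$.

Choose $g_1,\ldots,g_m\in\Gamma_F$ whose images form a basis of $A$. Being a basis is an open condition. So there is a finite Galois extension $M/F$ such that each $g_i$ may be replaced by any element of $g_i\Gamma_M$. If $K$ is linearly disjoint from $M$, then $\Gamma_K$ meets each of these cosets, and so $V(\Gamma_K)$ spans $A$. In particular, $W_E$ is $\Gamma_F$-stable whenever $E\in\mathcal I$ is linearly disjoint from $M$. Fix one such field $E_1$, and let $\rho=W_{E_1}$.

If $E\in\mathcal I$ is linearly disjoint from $ME_1$, then $EE_1$ is linearly disjoint from $M$. The traces of $W_E$ and $\rho$ agree on $\Gamma_{EE_1}$, and hence on all of $A$. This shows that $\tr\rho=t$ on the dense set $X_{ME_1}$. Finally, for an arbitrary $E\in\mathcal I$, the subgroup $\Gamma_E$ is open, so it meets $X_{ME_1}$ in a dense subset. By continuity, $\tr\rho=\tr\rho_E$ on $\Gamma_E$. $\square$

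\end{document}
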